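\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

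\begin{document}
\title[Characterizing abelian varieties for log pairs]{A short proof of the characterization of abelian varieties for log pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K05, 14E05, 14F17, 14G17}
\keywords{abelian variety, Albanese map, log plurigenera, Fourier-Mukai transform, Frobenius splitting}

\begin{abstract}
We give a short proof of Y.~Wang's birational characterization of abelian varieties for pairs $(X,\Delta)$ in zero and positive characteristic. The theorems of Chen-Hacon and Hacon-Patakfalvi-Zhang for smooth varieties are not assumed, and neither is any structure theorem for cohomology support loci. The tools are Mukai's equivalence and, in characteristic $0$, Hodge symmetry and one vanishing theorem. The argument also shows that for a log canonical pair it is enough to know a single log plurigenus.
\end{abstract}
\maketitle

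\section{Introduction}
Let $X$ be a smooth projective variety whose Albanese variety has dimension $\dim X$. In characteristic $0$, Kawamata \cite{Kaw81} proved that $X$ is birational to an abelian variety when $\kappa(X)=0$. Chen and Hacon \cite{CH01,CH02} weakened the hypothesis to $h^0(mK_X)=1$ for one $m\ge2$. In characteristic $p>0$, Hacon, Patakfalvi and Zhang \cite{HP16,HPZ19} reached the same conclusion when the Frobenius stable Kodaira dimension $\kappa_S(X)$ is $0$. Wang \cite{Wan16} extended these results to pairs. In his theorem, stated next, $\mathfrak{Alb}(X)$ is the target of the rational Albanese map and $\Alb(X)$ is the target of the Albanese morphism.

\begin{thmx}[Wang]\label{main}
Let $(X,\Delta)$ be a projective pair of dimension $n$ over an algebraically closed field $k$. Then $X$ is birational to an abelian variety in each of the following cases.
\begin{enumerate}[label={\rm(\alph*)}]
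\item\label{pa} The characteristic is $0$, the pair is klt, one of $\mathfrak{Alb}(X)$ and $\Alb(X)$ has dimension $n$, and $h^0(m(K_X+\Delta))=1$ for some $m\ge2$.
\item\label{pb} The characteristic is $0$, the pair is lc, one of $\mathfrak{Alb}(X)$ and $\Alb(X)$ has dimension $n$, and $h^0(m(K_X+\Delta))=h^0(2m(K_X+\Delta))=1$ for some $m\ge1$.
\item\label{pc} The characteristic is $p>0$, the index of $K_X+\Delta$ is prime to $p$, $\Alb(X)$ has dimension $n$, and $\kappa_S(K_X+\Delta)=0$.
\end{enumerate}
\end{thmx}

The proof in \cite{Wan16} first shows that the Albanese map is surjective, and then quotes the theorems of Chen-Hacon and Hacon-Patakfalvi-Zhang. In characteristic $0$, surjectivity is obtained from generic vanishing for log pluricanonical sheaves \cite{PS14} and the theorem that their cohomology support loci are unions of torsion translates of subtori \cite{Shi16}. Part \ref{pa} also uses the Iitaka fibration, Kawamata's structure theorem for finite maps to abelian varieties, and Campana's additivity theorem. Part \ref{pc} uses generic vanishing for Cartier modules \cite{HP16}.

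Several parts of the theorem have other proofs. Pareschi \cite{Par12} simplified the proof of \cite{CH01}, using the Green-Lazarsfeld subtorus theorem and Koll\'ar's decomposition and torsion-freeness theorems; see also \cite{Jia11}. Baudin \cite{Bau25} proved a more general form of \ref{pc} with Cartier crystals, and reproved the Chen-Hacon theorem for varieties of maximal Albanese dimension by reduction modulo $p$. The treatment of surjectivity for log smooth pairs by Baudin and Tirabassi \cite{BT26} rests again on \cite{PS14,Shi16}.

\begin{question}
Can Theorem \ref{main}, including its smooth case, be proved without this machinery?
\end{question}

We show that it can. Apart from textbook material, including resolution of singularities and Hodge symmetry in characteristic $0$, we quote only Mukai's results (Theorem \ref{mukai}) and the Ambro-Fujino form of Koll\'ar vanishing (Theorem \ref{vanishing}). The latter is already an ingredient of \cite{PS14}. In characteristic $0$ we prove one statement that contains both \ref{pa} and \ref{pb}; for \ref{pb}, apply it to $2m$.

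\begin{thmx}[Proposition \ref{surj} and Theorem \ref{charzero}]\label{B}
Let $(X,\Delta)$ be a projective lc pair in characteristic $0$ with $h^0(m(K_X+\Delta))=1$ for some $m\ge2$. Then the Albanese map of $X$ is dominant. It is birational if one of $\mathfrak{Alb}(X)$ and $\Alb(X)$ has dimension $\dim X$.
\end{thmx}

Two observations replace the structure theory. For dominance, a curve $C$ in a cohomology support locus gives a rational map from $X$ to a symmetric product of $C$, and this map supplies the positivity that the vanishing theorem needs. For birationality, let $a:Y\to A$ be the Albanese morphism of a smooth model. Its Jacobian gives a morphism $Ra_*\OO_Y\to Ra_*\omega_Y$. If $\deg a>1$, the mere existence of this morphism yields a non-trivial $P\in\Pic^0(Y)$ with $K_Y+P$ and $K_Y-P$ both effective. A logarithmic derivative rules this out.

In characteristic $p$, the hypothesis on $\kappa_S$ is used only to produce an open set as in the next theorem (Lemma \ref{open}). Part \ref{pc} follows.

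\begin{thmx}[Theorem \ref{charp}]\label{C}
Let $X$ be a normal projective variety in characteristic $p>0$ with $\dim\Alb(X)=\dim X$. If $X$ has a Frobenius split open subset $U$ with $H^0(U,\OO_U)=k$, then $X$ is birational to an ordinary abelian variety.
\end{thmx}

The other results of \cite{Wan16}, on non-lc loci and on threefolds with $-(K_X+\Delta)$ semiample, are neither used nor reproved here.

\subsection*{Attribution}
Several steps adapt known arguments, which we include in full. Lemma \ref{support} is Hacon's computation from \cite{Hac04}, whose use in characteristic $p$ is due to \cite{HP16}. The boundedness argument in Lemma \ref{open} is from \cite[\S4.1]{HP16}. In Theorem \ref{charp}, splitting torsion line bundles off $F_*\OO$ follows Sannai-Tanaka \cite{ST16} and Ejiri \cite{Eji19}, the treatment of the set $V$ follows \cite[Lemma 1.1 and \S2]{HPZ19}, and the regularity argument goes back to Keeler \cite{Kee08}. Step 1 of Proposition \ref{surj} is the argument of \cite{CH02}. Step 3 extends the familiar treatment of an isolated point of the support locus \cite{EL97,Par12,Wan16}. Wedging twisted forms with one-forms, and adding divisors in $|K_Y+P|$ and $|K_Y-P|$, are devices from \cite{EL97,CH01}. To our knowledge, the two observations above, the reduction to Theorem \ref{C}, and the lc case of Theorem \ref{B} with a single plurigenus are new.

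\section{Notations and preliminaries}
The ground field $k$ is algebraically closed. We use the following conventions.
\begin{enumerate}
\item A \emph{pair} consists of a normal variety $X$ and an effective $\QQ$-divisor $\Delta$ with $K_X+\Delta$ $\QQ$-Cartier. For a $\QQ$-divisor $D$ we put $h^0(D)=h^0(X,\OO_X(\lfloor D\rfloor))$. A \emph{divisor} has integer coefficients.
\item An \emph{snc boundary} on a smooth variety is a $\QQ$-divisor with coefficients in $[0,1]$ and simple normal crossing support.
\end{enumerate}

\subsection{Albanese varieties, the Fourier-Mukai transform and vanishing}
Let $X$ be normal and projective, with Albanese morphism $a:X\to A=\Alb(X)$. We normalize $a$ so that $0\in a(X)$; then $a(X)$ generates $A$. Pullback identifies the dual abelian variety $\hat A$ with the closed subscheme $(\Pic^0_X)_{\rm red}$ of the Picard scheme \cite[\S9.5]{Kle05}. Looking at points and at tangent spaces, we see that
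\begin{equation}\label{pic}
\hat A(k)\to\Pic(X)\quad\text{and}\quad H^1(A,\OO_A)\to H^1(X,\OO_X)\quad\text{are injective.}
\end{equation}
In characteristic $0$, the Albanese map $X\dashrightarrow\mathfrak{Alb}(X)$ is given by the Albanese morphism of any smooth projective model of $X$, and $\mathfrak{Alb}(X)$ surjects onto $\Alb(X)$.

Now let $A$ be any abelian variety, of dimension $g$, and let $\cP$ be the Poincar\'e bundle on $A\times\hat A$. For $x\in A$ put $P_x=\cP|_{\{x\}\times\hat A}$, and let $t_x$ be translation by $x$. We denote by $\Phi:D^b(A)\to D^b(\hat A)$ and $\Psi:D^b(\hat A)\to D^b(A)$ the integral transforms with kernel $\cP$ between the bounded derived categories of coherent sheaves. Thus $\Phi(k(x))=P_x$. By base change, every $\cE\in D^b(A)$ satisfies
\begin{equation}\label{supp}
\Supp\Phi(\cE)=\{P\in\hat A\mid R\Gamma(A,\cE\otimes P)\ne0\}.
\end{equation}
For a coherent sheaf $\cM$, let $V^0(\cM)$ be the closed set $\{P\in\hat A\mid H^0(A,\cM\otimes P)\ne0\}$.

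\begin{theorem}[{\cite[Theorem 2.2, (3.1), (3.4), Proposition 3.11]{Muk81}}]\label{mukai}
The functor $\Phi$ is an equivalence, $\Psi\circ\Phi\cong(-1)^*[-g]$, and $\Phi(t_x^*\cE)\cong\Phi(\cE)\otimes P_{-x}$. If $L$ is a symmetric ample line bundle on $\hat A$, with associated isogeny $\phi_L:\hat A\to A$, then
$$\Phi(\phi_{L*}L)\cong\phi_L^*\Psi(L)\cong(L^{-1})^{\oplus h^0(L)}.$$
\end{theorem}

\begin{lemma}\label{support}
Let $\cM$ be a coherent sheaf on $A$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{s1} Suppose that $H^i(\hat A,\phi_L^*\cM\otimes L)=0$ for all $i>0$ and all ample $L$ on $\hat A$. Then $\Supp\Phi(\cM)=V^0(\cM)$.
\item\label{s2} Suppose that $V^0(\cM)=\emptyset$, and let $H$ be a line bundle on $A$. Then for $N\gg0$ we have $H^0(A,[N]^*\cM\otimes H)=0$, where $[N]$ is multiplication by $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cH^j$ be the cohomology sheaves of the derived dual $\Phi(\cM)^\vee$. Locally, $\Phi(\cM)$ is a finite complex of free modules in degrees $\ge0$ whose fiber at $P$ computes $H^\bullet(A,\cM\otimes P)$. Hence $\cH^j=0$ for $j>0$, and $\Supp\cH^0=V^0(\cM)$.

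Fix a symmetric ample $L_0$ on $\hat A$. Let $L=L_0^N$, with $N$ so large that every $\cH^j\otimes L$ is globally generated and has no higher cohomology. Theorem \ref{mukai} gives $\phi_{L*}L\cong\Psi(L^{-1})^{\oplus h}[g]$ with $h=h^0(L)$. By the projection formula and Serre duality,
$$H^i(\hat A,\phi_L^*\cM\otimes L)\cong H^{g+i}(\hat A,\Phi(\cM)\otimes L^{-1})^{\oplus h}\cong\bigl(H^0(\hat A,\cH^{-i}\otimes L)^*\bigr)^{\oplus h}.$$
So the left side vanishes exactly when $\cH^{-i}=0$. This proves \ref{s1}.

In \ref{s2} we have $\cH^0=0$, so $\phi_L^*\cM\otimes L=\phi_{L_0}^*[N]^*\cM\otimes L_0^N$ has no sections. For $N\gg0$ the line bundle $L_0^N\otimes\phi_{L_0}^*H^{-1}$ is globally generated, so $\phi_{L_0}^*([N]^*\cM\otimes H)$ has no sections either. As $\phi_{L_0}$ is faithfully flat, \ref{s2} follows.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{Amb03}, \cite[Theorem 6.3]{Fuj11}}]\label{vanishing}
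In characteristic $0$, let $f:Y\to Z$ be a morphism of projective varieties with $Y$ smooth. Let $D$ be a divisor with $D\sim_\QQ K_Y+\Gamma+f^*H$, where $\Gamma$ is an snc boundary and $H$ is an ample $\QQ$-divisor on $Z$. Then $H^i(Z,f_*\OO_Y(D))=0$ for $i>0$.
\end{theorem}

\subsection{Frobenius stable sections}
Assume that ${\rm char}(k)=p>0$, and let $F$ be the absolute Frobenius. A variety $U$ is \emph{Frobenius split} if $\OO_U\to F_*\OO_U$ has an $\OO_U$-linear left inverse.

Let $(X,\Delta)$ be a projective pair such that $K_X+\Delta$ has index prime to $p$. For each $e>0$ with $(p^e-1)(K_X+\Delta)$ Cartier, put $\mathcal L_e=\OO_X((1-p^e)(K_X+\Delta))$. Twisting the trace map $F^e_*\mathcal L_e\to\OO_X$ by a line bundle $M$ gives
$$\Tr^e:F^e_*(\mathcal L_e\otimes M^{p^e})\to M.$$
The space $S^0(X,\Delta;M)\subseteq H^0(X,M)$ is the intersection, over these $e$, of the images of $\Tr^e$ on global sections. The condition $\kappa_S(K_X+\Delta)=0$ means that, for $M=\OO_X(r(K_X+\Delta))$ with $r$ sufficiently divisible, the spaces $S^0(X,\Delta;M^j)$, $j\ge1$, are non-zero and of bounded dimension.

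\section{Results in characteristic $p>0$}
The following lemma and theorem together prove Theorem \ref{main}\ref{pc}.

\begin{lemma}\label{open}
Let $(X,\Delta)$ be a projective pair such that $K_X+\Delta$ has index prime to $p$ and $\kappa_S(K_X+\Delta)=0$. Then $X$ has a Frobenius split open subset $U$ with $H^0(U,\OO_U)=k$.
\end{lemma}
\begin{proof}
Take $M$ as above and $0\ne s\in S^0(X,\Delta;M)$, and write $s=\Tr^e(u_e)$. For $t\in H^0(X,M^j)$ we have $st=\Tr^e(u_et^{p^e})$ for every $e$, so $st\in S^0(X,\Delta;M^{j+1})$. Hence $h^0(X,M^j)$ is bounded. Let $U=\{s\ne0\}$. The increasing union $H^0(U,\OO_U)=\bigcup_js^{-j}H^0(X,M^j)$ is a domain of finite dimension over $k$, so it equals $k$. Finally, $h\mapsto\Tr^e(hu_e)/s$ is a left inverse of the composite $\OO_U\to F_*\OO_U\to F^e_*\OO_U$.
\end{proof}

\begin{theorem}\label{charp}
Let $X$ be a normal projective variety of dimension $n$, with Albanese morphism $a:X\to A$. Assume that $\dim A=n$ and that $X$ has a Frobenius split open subset $U$ with $H^0(U,\OO_U)=k$. Then $A$ is ordinary and $a$ is birational.
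\end{theorem}
\begin{proof}
We begin with two consequences of $H^0(U,\OO_U)=k$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{tors} If $P\in\hat A$ is torsion and $H^0(U,a^*P)\ne0$, then $P$ is trivial.
\item\label{inj} The map $H^1(A,\OO_A)\to H^1(U,\OO_U)$ is injective.
\end{enumerate}
For \ref{tors}, let $u\ne0$ be a section on $U$, and trivialize $P^N$ for some $N>0$. Then $u^N$ is constant, so $\dv(u)=0$ on $X$. Thus $a^*P$ is trivial, and so is $P$ by \eqref{pic}.

For \ref{inj}, by \eqref{pic} it suffices to show that a class $c\in H^1(X,\OO_X)$ that vanishes on $U$ is zero. On an affine cover $\{X_i\}$ of $X$, it is given by a cocycle $h_i-h_j$ with $h_i\in\OO(U\cap X_i)$. The classes $c,F^*c,F^{2*}c,\dots$ are linearly dependent. So there are a non-zero additive polynomial $\lambda(z)=\sum\lambda_lz^{p^l}$ and $g_i\in\OO(X_i)$ with $\lambda(h_i-h_j)=g_i-g_j$. The functions $\lambda(h_i)-g_i$ glue to a function on $U$, which is constant. Hence $h_i$ is integral over $\OO(X_i)$. By normality $h_i\in\OO(X_i)$, and $c=0$.

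\step{Step 1: $A$ is ordinary and $a|_U$ is \'etale.}
The splitting makes Frobenius injective on $H^1(U,\OO_U)$, hence on $H^1(A,\OO_A)$ by \ref{inj}. So $A$ is ordinary, and the group $\Lambda$ of $p$-torsion points of $\hat A$ has order $p^n$. For $Q\in\Lambda$, a trivialization of $F^*Q=Q^p$ gives a map $Q\to Q\otimes F_*\OO_A\cong F_*\OO_A$. Together these maps induce
$$\iota:\bigoplus_{Q\in\Lambda}a^*Q\longrightarrow a^*F_*\OO_A\longrightarrow F_*\OO_X.$$
The component $\iota_Q$ is the twist of $\OO_X\to F_*\OO_X$ by $a^*Q$, so it has a left inverse $\pi_Q$ over $U$. By \ref{tors}, $\pi_{Q'}\iota_Q=0$ for $Q'\ne Q$. Therefore $\iota|_U$ is split injective. Its source and target are torsion-free of rank $p^n$, so it is an isomorphism.

In particular, every local function on $U$ has the form $\sum h_j^p\,a^*f_j$. Differentiating, we see that $a^*\Omega^1_A\to\Omega^1_X$ is surjective on $U$. It is then an isomorphism on $U$, since its source is free of rank $n$. So $U$ is smooth and $a|_U$ is \'etale. Thus $a$ is surjective and generically finite, and a generator of $\omega_A$ pulls back to a section $\eta\in H^0(X,\omega_X)$ that trivializes $\omega_U$.

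\step{Step 2: the set $V=V^0(a_*\omega_X)$ is $\{0\}$.}
Applying $\mathcal Hom(-,\omega_X)$ to $\iota$ gives an injection $F_*\omega_X\to\bigoplus_{Q\in\Lambda}\omega_X\otimes a^*Q^{-1}$. For each $P\in\hat A$ we obtain an injection
$$H^0(X,\omega_X\otimes a^*P^p)\hookrightarrow\bigoplus_{Q\in\Lambda}H^0(X,\omega_X\otimes a^*(P\otimes Q^{-1})).$$
Since $\hat A$ is $p$-divisible, this says in additive notation that $V\subseteq pV$. So each component of $V$ of maximal dimension is $p$ times such a component. There are finitely many of them, so multiplication by $p$ permutes them.

Let $W$ be one of these components, and choose a power $q>1$ of $p$ with $qW=W$. Fix $w\in W$, and let $T$ be the abelian subvariety generated by $W-w$. Then $(q-1)w\in W-w\subseteq T$. If $N$ is a large multiple of $q-1$, the sum of $N$ copies of $W$ is therefore $Nw+T=T$. Every element of $V$ has a non-zero section on $U$, because $\omega_U$ is trivial. Multiplying sections, we find that the same holds for every element of $T$. By \ref{tors}, $T$ has no non-zero torsion point, so $T=0$. Then $W=\{w\}$ with $w$ torsion, and $w=0$ by \ref{tors}.

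\step{Step 3: $\deg a=1$.}
Define $\cM$ by the exact sequence
$$0\to\OO_A\xrightarrow{\ \eta\ }a_*\omega_X\to\cM\to0.$$
For non-trivial $P\in\hat A$, Step 2 and $H^1(A,P)=0$ give $H^0(A,\cM\otimes P)=0$. We also have $H^0(A,\cM)=0$. Indeed $H^0(X,\omega_X)=H^0(U,\omega_U)=k\eta$, and the composite
$$H^1(A,\OO_A)\to H^1(A,a_*\omega_X)\to H^1(U,\omega_U)\cong H^1(U,\OO_U)$$
is injective by \ref{inj}. Hence $V^0(\cM)=\emptyset$. Let $H$ be very ample on $A$. By Lemma \ref{support}\ref{s2}, there is an $N$ prime to $p$ such that $[N]^*\cM\otimes H^{n+1}$ has no sections.

Put $\cE=[N]^*a_*\omega_X$. As $a$ is generically finite, the trace $F^e_*a_*\omega_X\to a_*\omega_X$ is generically surjective. As $[N]$ is \'etale, $[N]^*$ commutes with $F^e_*$. We get a generically surjective map
$$F^e_*\cE\otimes H^{n+1}\to[N]^*\cM\otimes H^{n+1}.$$
For $e\gg0$ and $1\le i\le n$, Serre vanishing gives
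$$H^i(A,F^e_*\cE\otimes H^{n+1-i})=H^i(A,\cE\otimes H^{p^e(n+1-i)})=0.$$
So the source is globally generated by Castelnuovo-Mumford regularity, and the map is zero. Thus $\cM$, whose rank is $\deg a-1$, has rank $0$.
\end{proof}

\section{Results in characteristic $0$}
In this section we prove Theorem \ref{B}. By the Lefschetz principle we may take $k=\CC$.

\begin{proposition}\label{surj}
Let $(X,\Delta)$ be a projective lc pair with $h^0(m(K_X+\Delta))=1$ for some $m\ge2$. Then the Albanese map of $X$ is dominant.
\end{proposition}

The proof uses the following rounding lemma twice.

\begin{lemma}\label{round}
Let $\Gamma$ be an snc boundary on a smooth projective variety $Y$, and let $G$ be an effective divisor with $h^0(G)=1$. Assume that $tG\sim_\QQ K_Y+\Gamma+M$ for a $\QQ$-divisor $M$ and a rational number $0<t<1$. Then on any log resolution $\mu:Y'\to Y$ of $\Gamma+G$ there are an effective divisor $D'$ and an snc boundary $\Gamma'$ with
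$$h^0(D')=1,\qquad D'\sim_\QQ K_{Y'}+\Gamma'+\mu^*M,\qquad\Supp(D'+\mu^*G)\subseteq\Supp\Gamma'.$$
\end{lemma}
\begin{proof}
Let $\Gamma_1$ be the strict transform of $\Gamma$ plus the reduced exceptional divisor. Then $K_{Y'}+\Gamma_1=\mu^*(K_Y+\Gamma)+E$ with $E\ge0$ exceptional, and
$$N:=t\mu^*G+E-\Gamma_1\sim_\QQ K_{Y'}+\mu^*M.$$
Let $S_i$ be the components of $\mu^*G+E$, and let $\nu_i>-1$ be their coefficients in $N$. Put
$$D'=\sum(\lfloor\nu_i\rfloor+1)S_i\ge0,\qquad\Gamma'=D'-N.$$
The coefficient of $S_i$ in $\Gamma'$ lies in $(0,1]$, and the other coefficients of $\Gamma'$ are those of $\Gamma_1$. If $S_i$ is not exceptional and has coefficient $b$ in $\mu^*G$, then $\nu_i\le tb<b$. Hence $\mu_*D'\le G$, which gives $h^0(D')=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surj}]
Let $A=\mathfrak{Alb}(X)$. Call an abelian subvariety $T\subseteq A$ \emph{admissible} if there are a smooth projective model $Y$ of $X$, an effective divisor $D$ and an snc boundary $\Gamma$ on $Y$, and an ample $\QQ$-divisor $H$ on $B=A/T$, such that
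\begin{equation}\label{adm}
h^0(D)=1,\qquad D\sim_\QQ K_Y+\Gamma+f^*H,\qquad\Supp D\subseteq\Supp\Gamma.
\end{equation}
Here $f:Y\to B$ is induced by the Albanese morphism $a:Y\to A$, and $H=0$ if $B$ is a point.

The subvariety $T=A$ is admissible. To see this, take a log resolution $Y_0$ of $(X,\Delta)$, and let $\Gamma_0$ be the strict transform of $\frac1m\lfloor m\Delta\rfloor$ plus the reduced exceptional divisor. Since $(X,\Delta)$ is lc, $\Gamma_0$ is an snc boundary and $h^0(m(K_{Y_0}+\Gamma_0))=h^0(m(K_X+\Delta))=1$. Now apply Lemma \ref{round} to $G\in|m(K_{Y_0}+\Gamma_0)|$, with $t=1/m$ and $M=0$.

Fix an admissible $T$ of minimal dimension, and data as in \eqref{adm}. We regard $\hat B$ as the kernel of the restriction map $\hat A\to\hat T$. We will show that $f(Y)=B$ and that $a(Y)+T=a(Y)$. Together these give $a(Y)=A$.

\step{Step 1: $h^0(D+f^*P)=1$ for all $P\in\hat B$, and $f(Y)=B$.}
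Let $\cG=f_*\OO_Y(D)$. Since $H+P$ is ample, Theorem \ref{vanishing} shows that $\cG\otimes P$ has no higher cohomology. Thus $h^0(\cG\otimes P)=\chi(\cG)=h^0(D)=1$, and the Fourier-Mukai transform of $\cG$ is a line bundle on $\hat B$. Write it as $\cN^{-1}$. By Theorem \ref{mukai},
$$f(Y)=\{x\in B\mid{\rm Hom}(\cG,k(x))\ne0\}=\{x\in B\mid H^0(\hat B,\cN\otimes P_x)\ne0\}.$$
As $0\in f(Y)$, the line bundle $\cN$ is effective. So it is the pullback of an ample line bundle on $\hat B/S$ for some abelian subvariety $S$ \cite[\S3.3]{BL04}. Then $\cN\otimes P_x$ has a section exactly when $P_x|_S$ is trivial, and these $x$ form an abelian subvariety of $B$. Since $f(Y)$ generates $B$, we get $f(Y)=B$.

\step{Step 2: $\hat B$ is a connected component of $V=V^0(a_*\OO_Y(D))$.}
By Step 1, $\hat B\subseteq V$. If the claim fails, there are a smooth connected projective curve $C$, a point $c_0\in C$ and a morphism $\gamma:C\to V$ such that $P_0=\gamma(c_0)\in\hat B$ and $\gamma(C)\not\subseteq\hat B$. Consider the homomorphism
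$$\rho:A\to J=\Pic^0(C),\qquad x\mapsto\gamma^*P_x.$$
We have $\rho(T)\ne0$. Otherwise, by the seesaw principle on $T\times C$, the restriction $\gamma(c)|_T$ would be independent of $c$, hence trivial. So the identity component $T'$ of $T\cap\ker\rho$ is strictly smaller than $T$. We obtain a contradiction by showing that $T'$ is admissible.

The line bundle $\cM={\rm pr}_Y^*\OO_Y(D)\otimes(a\times\gamma)^*\cP$ on $Y\times C$ has a non-zero section on every fiber $Y\times\{c\}$, so ${\rm pr}_{C*}\cM\ne0$. Hence there is an effective divisor $Z\in|\cM\otimes{\rm pr}_C^*L|$ for some line bundle $L$ on $C$. After adding and removing fibers, and changing $L$ accordingly, we may assume that $Z$ does not contain $Y\times\{c_0\}$ and that $d=\deg L>0$. Put
$$G=Z|_{Y\times\{c_0\}}\in|D+f^*P_0|.$$
For $y\notin\Supp G$, the restriction $Z|_{\{y\}\times C}$ is an effective divisor of class $\rho(a(y))\otimes L$ that avoids $c_0$. This defines a morphism to the symmetric product,
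$$\sigma:Y\setminus\Supp G\longrightarrow C^{(d)}\setminus\Theta,\qquad\text{where }\Theta=c_0+C^{(d-1)}.$$
It satisfies $\alpha\sigma=\rho a$, where $\alpha:C^{(d)}\to J$ sends $\xi$ to $\OO_C(\xi)\otimes L^{-1}$. The divisor $\Theta$ is ample, since its pullback to $C^d$ is $\sum{\rm pr}_i^*c_0$.

By Step 1, $h^0(G)=1$. For a small rational $\delta>0$, \eqref{adm} shows that $\Gamma-\delta D$ is an snc boundary and that
$$(1-\delta)G\sim_\QQ K_Y+(\Gamma-\delta D)+f^*H_0,\qquad\text{with }H_0=H+(1-\delta)P_0\text{ ample}.$$
Choose a log resolution $\mu:Y'\to Y$ of $\Gamma+G$ on which $\sigma$ extends to a morphism $\sigma':Y'\to C^{(d)}$. Apply Lemma \ref{round} to the last relation to get $D'$ and $\Gamma'$. Then
$$\Supp\sigma'^*\Theta\subseteq\Supp\mu^*G\subseteq\Supp\Gamma'.$$
Take an ample $\QQ$-divisor $H_J$ on $J$ so small that $\Theta-\alpha^*H_J$ is ample. By Bertini's theorem, $\sigma'^*(\Theta-\alpha^*H_J)$ is $\QQ$-linearly equivalent to an effective $\QQ$-divisor $E$ that shares no component with $\Gamma'$ and such that $\Gamma'+E$ has snc support. For a small rational $\epsilon>0$, the $\QQ$-divisor $\Gamma''=\Gamma'-\epsilon\sigma'^*\Theta+\epsilon E$ is an snc boundary whose support contains that of $D'$, and
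$$D'\sim_\QQ K_{Y'}+\Gamma''+(f\mu)^*H_0+\epsilon(\rho a\mu)^*H_J.$$
The homomorphism $A/T'\to B\times J$ is finite. So the sum of the last two terms is the pullback of an ample $\QQ$-divisor on $A/T'$, and $T'$ is admissible.

\step{Step 3: $a(Y)+T=a(Y)$.}
Let $\cF=a_*\OO_Y(D)$, and let $L$ be ample on $\hat A$. The base change of $Y$ by $\phi_L$ is \'etale over $Y$, and the sum of $L$ and the pullback of $H$ to $\hat A$ is ample. Applying Theorem \ref{vanishing} on this cover gives $H^i(\hat A,\phi_L^*\cF\otimes L)=0$ for $i>0$. By Lemma \ref{support}\ref{s1}, $\Supp\Phi(\cF)=V$.

By Step 2, $\Phi(\cF)$ therefore has a direct summand with support $\hat B$. It is the transform of a non-zero direct summand $\cF_1$ of $\cF$. For $x\in T$, the line bundle $P_{-x}$ is pulled back by $\hat A\to\hat T$, so it is trivial on a neighborhood of the fiber $\hat B$. Hence $\Phi(\cF_1)\otimes P_{-x}\cong\Phi(\cF_1)$, and $t_x^*\cF_1\cong\cF_1$ by Theorem \ref{mukai}. Finally, $\cF$ is a torsion-free sheaf on $a(Y)$, so $\Supp\cF_1=a(Y)$. Thus $a(Y)$ is invariant under $T$.
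\end{proof}

The remaining ingredient is the following theorem of Chen and Hacon \cite{CH01}, which we prove directly.

\begin{proposition}\label{degree}
Let $Y$ be a smooth projective variety with $h^0(2K_Y)=1$. If its Albanese morphism $a:Y\to A$ is surjective and generically finite, then $a$ is birational.
\end{proposition}
\begin{proof}
Let $n=\dim Y$, and let $\omega_1,\dots,\omega_n$ be the pullback of a basis of $H^0(A,\Omega^1_A)$. Put $\eta=\omega_1\wedge\dots\wedge\omega_n\ne0$ and $R=\dv(\eta)$. The wedge products $\omega_I$ with $|I|=i$ form a basis of $\Omega^i_Y$ at the generic point. If $\beta=\sum h_I\omega_I$ is a section of $\Omega^i_Y\otimes\OO_Y(R)$, then $h_I\eta=\pm\beta\wedge\omega_{I^c}$ lies in $H^0(Y,\omega_Y(R))=\CC\eta$. Therefore
\begin{equation}\label{const}
H^0(Y,\Omega^i_Y\otimes\OO_Y(R))=H^0(Y,\Omega^i_Y)=a^*H^0(A,\Omega^i_A).
\end{equation}
Recall that every $Q\in\Pic^0(Y)$ is unitary flat, and that Hodge symmetry identifies $H^i(Y,Q)$ with the complex conjugate of $H^0(Y,\Omega^i_Y\otimes Q^{-1})$. In particular, \eqref{const} shows that $H^i(A,\OO_A)\to H^i(Y,\OO_Y)$ is bijective for all $i$.

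Suppose that $\deg a>1$. Multiplication by $\eta$ extends to a morphism of distinguished triangles
$$\begin{array}{ccccccc}
\OO_A&\longrightarrow&Ra_*\OO_Y&\longrightarrow&\cE&\longrightarrow&\OO_A[1]\\[2pt]
\big\|&&\big\downarrow{\scriptstyle\eta}&&\big\downarrow{\scriptstyle\theta}&&\big\|\\[2pt]
\OO_A&\xrightarrow{\ \eta\ }&Ra_*\omega_Y&\longrightarrow&\cE'&\longrightarrow&\OO_A[1].
\end{array}$$
Over $A\setminus a(R)$, the morphism $\theta$ is an isomorphism of vector bundles of rank $\deg a-1$. So $\theta\ne0$, and $\Phi(\theta)\ne0$ by Theorem \ref{mukai}. There is no non-zero morphism between complexes with disjoint supports. By \eqref{supp}, some $P\in\hat A$ therefore satisfies
$$R\Gamma(A,\cE\otimes P)\ne0\quad\text{and}\quad R\Gamma(A,\cE'\otimes P)\ne0.$$
The previous paragraph shows that $R\Gamma(A,\cE)=0$. So $P$ is non-trivial, and $R\Gamma(A,P)=0$. With $Q=a^*P$, the two triangles now give $R\Gamma(Y,Q)\ne0$ and $R\Gamma(Y,\omega_Y\otimes Q)\ne0$. By Serre duality and Hodge symmetry, there are non-zero holomorphic forms, of some degrees, with values in $Q^{-1}$ and in $Q$. Wedging each with a suitable $\omega_I$ produces divisors $D_+\in|K_Y+Q|$ and $D_-\in|K_Y-Q|$.

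Since $h^0(2K_Y)=1$, we have $D_++D_-=2R$. Hence $Q$ has a rational section $u$ whose divisor $D_+-R$ is supported in $R$. In flat local frames of $Q$, the forms $du/u$ glue to a global meromorphic one-form. It has a simple pole along each component of $\dv(u)$ and no other poles. So it is a section of $\Omega^1_Y\otimes\OO_Y(R)$, and by \eqref{const} it has no poles at all. Thus $\dv(u)=0$ and $Q$ is trivial. As $P$ is non-trivial, this contradicts \eqref{pic}.
\end{proof}

\begin{theorem}\label{charzero}
Let $(X,\Delta)$ be a projective lc pair with $h^0(m(K_X+\Delta))=1$ for some $m\ge2$. If one of $\mathfrak{Alb}(X)$ and $\Alb(X)$ has dimension $\dim X$, then the Albanese map of $X$ is birational.
\end{theorem}
\begin{proof}
Let $Y\to X$ be a resolution. By Proposition \ref{surj}, $a:Y\to\mathfrak{Alb}(X)$ is surjective, so
$$\dim\Alb(X)\le\dim\mathfrak{Alb}(X)\le\dim X.$$
Under either assumption $a$ is therefore generically finite, and $K_Y$ is effective. Since $m\ge2$ and $\Delta\ge0$,
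$$1\le h^0(2K_Y)\le h^0(mK_Y)\le h^0(m(K_X+\Delta))=1.$$
By Proposition \ref{degree}, $a$ is birational.
\end{proof}

\end{document}
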